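\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\vD}{\overrightarrow{\Delta}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title[Stability criteria for the constraints system]{Sharp stability criteria for the Einstein-Lichnerowicz constraints system on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Einstein-Lichnerowicz constraints system with focusing data on an arbitrary closed Riemannian manifold. In dimensions $3$, $4$ and $5$ it is stable if and only if the scalar field momentum and the TT-tensor do not both vanish identically. In dimensions $n\ge6$ it is stable for all such data with a given mean curvature $\tau$ if and only if $\nabla\tau$ and $\nabla^2\tau$ have no common zero.
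\end{abstract}

\maketitle

\section{Introduction}

Initial data for the Einstein equations coupled to a scalar field with potential $V$ consist of a metric $\tilde g$, a symmetric tensor $\tilde K$ and two functions $\tilde\psi,\tilde\pi$ on an $n$-manifold $M$. They generate a space-time \cite{ChoGe} exactly when they satisfy the constraint equations
\[
\Scal_{\tilde g}+(\mathrm{tr}_{\tilde g}\tilde K)^2-|\tilde K|_{\tilde g}^2=\tilde\pi^2+|\nabla\tilde\psi|_{\tilde g}^2+2V(\tilde\psi),\qquad
\mathrm{div}_{\tilde g}\tilde K-\nabla\mathrm{tr}_{\tilde g}\tilde K=\tilde\pi\nabla\tilde\psi .
\]
Throughout the paper $(M,g)$ is a fixed closed connected Riemannian manifold of dimension $n\ge3$, and
\[
N=\frac{2n}{n-2},\qquad p=N-1,\qquad c_n=\frac{n-2}{4(n-1)} .
\]
We write $\Delta_g=-\mathrm{div}_g\nabla$ and, for a $1$-form $W$,
\[
\cL_gW_{ij}=\nabla_iW_j+\nabla_jW_i-\tfrac2n(\mathrm{div}_gW)g_{ij},\qquad \vD_gW=-\mathrm{div}_g\cL_gW .
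\]
The conformal method \cite{Lich} starts from data $F=(\tau,\psi,\pi,U,V)$, where $\tau,\psi,\pi$ are smooth functions and $U$ is a smooth symmetric traceless divergence-free tensor. It looks for initial data of the form
\[
(\tilde g,\tilde K,\tilde\psi,\tilde\pi)=\Bigl(\varphi^{N-2}g,\ \frac\tau n\varphi^{N-2}g+\varphi^{-2}(U+\cL_gW),\ \psi,\ \varphi^{-N}\pi\Bigr).
\]
The constraints then become a system for a function $\varphi>0$ and a $1$-form $W$:
\begin{equation}\label{CF}\tag{$C_F$}
\left\{\begin{aligned}
&\Delta_g\varphi+\cR_\psi\varphi=\cB_{\tau,\psi,V}\,\varphi^{p}+c_n\bigl(|U+\cL_gW|_g^2+\pi^2\bigr)\varphi^{-N-1},\\
&\vD_gW=-\tfrac{n-1}{n}\varphi^N\nabla\tau-\pi\nabla\psi,
\end{aligned}\right.
\end{equation}
where $\cR_\psi=c_n(\Scal_g-|\nabla\psi|_g^2)$ and $\cB_{\tau,\psi,V}=c_n\bigl(2V(\psi)-\frac{n-1}n\tau^2\bigr)$. We always take $W$ to be $L^2$-orthogonal to the conformal Killing $1$-forms. We call $F$ \emph{focusing} if $\cB_{\tau,\psi,V}>0$ and $\Delta_g+\cR_\psi$ is coercive. Given the first condition, the second is necessary for \eqref{CF} to have a solution. For existence results in this regime see \cite{HePaPo,PreEx}.

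Let $k=1$ if $n=3$ and $k=2$ if $n\ge4$. Potentials are of class $C^k$, and $F_\alpha\to F$ means that
\[
(\tau_\alpha,\psi_\alpha)\to(\tau,\psi)\text{ in }C^k(M),\quad (\pi_\alpha,U_\alpha)\to(\pi,U)\text{ in }C^0(M),\quad V_\alpha\to V\text{ in }C^k_{loc}(\RR).
\]
The system \eqref{CF} is \emph{stable} if, whenever $F_\alpha\to F$ and $(\varphi_\alpha,W_\alpha)$ solves $(C_{F_\alpha})$, a subsequence converges to a solution of \eqref{CF} in $C^{1,\eta}(M)$ for all $0<\eta<1$.

\medskip
When $\tau$ is constant the system decouples, and stability for $n\le5$ is due to Druet and Hebey \cite{DH}. Druet and Premoselli \cite{DP} treated the coupled system on the round $3$-sphere, for focusing data with $\pi\not\equiv0$. Premoselli \cite{Pre} extended their work to locally conformally flat manifolds of any dimension, with a further condition on the data when $n\ge6$. He points out that his method needs conformal flatness, because the kernel of $\cL_g$ on small balls degenerates otherwise. Blowing-up solutions in high dimensions were built by Premoselli and Wei \cite{PW} for constant $\tau$, and by Premoselli \cite{PreRed} for coupled systems whose coefficients are not of the physical form. Castillon and Nguyen \cite{CN} recently showed that blow-up can occur in every dimension when $\cB_{\tau,\psi,V}$ changes sign.

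We remove the assumption on the metric and find the exact condition on the data in low dimensions.

\begin{thm}\label{thm1}
Let $(M,g)$ be any closed connected Riemannian manifold of dimension $3\le n\le5$ and let $F$ be focusing. Then \eqref{CF} is stable if and only if $(\pi,U)\not\equiv(0,0)$.
\end{thm}

This includes the vacuum equations with a positive cosmological constant and $U\not\equiv0$. There $\pi\equiv0$, so that \cite{DP,Pre} do not give stability even on the sphere. In higher dimensions we characterize the mean curvatures which force stability. Focusing data exist only if $\Delta_g+c_n\Scal_g$ is coercive, that is, if $(M,g)$ is of positive Yamabe type.

\begin{thm}\label{thm2}
Let $(M,g)$ be any closed connected Riemannian manifold of dimension $n\ge6$ and of positive Yamabe type.

\smallskip\noindent
{\rm(a)} Let $F$ be focusing with $(\pi,U)\not\equiv(0,0)$. Then \eqref{CF} is stable unless there is a point of $M$ at which
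\begin{equation}\label{bad}
\nabla\tau=0,\quad\nabla^2\tau=0,\quad\nabla(V\circ\psi)=0,\quad \cB_{\tau,\psi,V}|\nabla\psi|_g^2\le(n-4)c_n\Delta_g(V\circ\psi).
\end{equation}
{\rm(b)} Let $\tau\in C^\infty(M)$. Then \eqref{CF} is stable for every focusing $F$ with mean curvature $\tau$ and $(\pi,U)\not\equiv(0,0)$ if and only if $\nabla\tau$ and $\nabla^2\tau$ have no common zero.
\end{thm}

In particular, a Morse mean curvature gives stability in every dimension, whatever the potential. The condition $\nabla^2\tau=0$ in \eqref{bad} is new even for locally conformally flat metrics. For $n\ge6$, \cite[Theorem 1.1]{Pre} is phrased under the assumption that $\tau$ and $\psi$ have no common critical point. That assumption excludes \eqref{bad} as soon as $V''\ge0$ at the critical points of $V$. We do not decide whether each individual $F$ for which \eqref{bad} holds somewhere is stable.

\medskip
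The stability assertions follow from a result on a larger class of systems, stated in Section \ref{secpde} and proved in Sections \ref{secproof} and \ref{seclocal}. Section \ref{secnot} fixes the notations and Section \ref{seclin} contains the facts we need on the linearized equation. The instability assertions are proved in Sections \ref{secsmall} and \ref{secblow}.

\section{A PDE result}\label{secpde}

Let $(u_\alpha,W_\alpha)$, with $u_\alpha>0$, be $C^2$ solutions on $(M,g)$ of
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\Delta_gu_\alpha+h_\alpha u_\alpha=f_\alpha u_\alpha^p+a_\alpha u_\alpha^{-N-1},\\
&\vD_gW_\alpha=u_\alpha^NX_\alpha+Y_\alpha,
\end{aligned}\right.
\qquad a_\alpha=b_\alpha+|T_\alpha|_g^2,\quad T_\alpha=U_\alpha+\cL_gW_\alpha .
\end{equation}
Here $h_\alpha$ is smooth, $b_\alpha\ge0$, $X_\alpha$ and $Y_\alpha$ are $1$-forms and $U_\alpha$ is a symmetric $2$-tensor. We assume that
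\[
(h_\alpha,b_\alpha,U_\alpha,Y_\alpha)\to(h_0,b_0,U_0,Y_0)\text{ in }C^0,\quad f_\alpha\to f_0\text{ in }C^k,\quad X_\alpha\to X_0\text{ in }C^{k-1},
\]
that $f_0>0$, and that $\Delta_g+h_0$ is coercive, with Green function $G_0$. Let $\omega_{n-1}$ be the volume of the unit $(n-1)$-sphere and set
\[
\cM(x)=\begin{cases}\displaystyle\lim_{y\to x}\Bigl(G_0(x,y)-\frac1{\omega_2\,d_g(x,y)}\Bigr)&\text{if }n=3,\\[3mm]
\displaystyle\Bigl(c_n\Scal_g-h_0-\frac{n-4}2\,c_n\frac{\Delta_gf_0}{f_0}\Bigr)(x)&\text{if }n\ge4 .\end{cases}
\]

\begin{thm}\label{thm3}
Assume that $\max_Mu_\alpha\to+\infty$, and let $x_0$ be a limit of points at which $u_\alpha$ attains its maximum. Then:
\begin{enumerate}
\item[(i)] $X_0(x_0)=0$, $\nabla f_0(x_0)=0$ and $\cM(x_0)\le0$;
\item[(ii)] if $n\ge5$, then $\nabla X_0(x_0)=0$;
\item[(iii)] if $n\le5$, then $b_0\equiv0$ and $T_\alpha\to0$ in $L^1(M)$.
\end{enumerate}
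\end{thm}

For locally conformally flat metrics and $X_\alpha$, $f_\alpha$ converging in $C^2$, \cite[Theorem 2.1]{Pre} rules out blow-up in two cases: when $n\le5$ and either $b_0\not\equiv0$ or $X_0$ has no zero, and when $n\ge6$ and no point satisfies (i). Theorem \ref{thm3} contains that result. The role of the sign of $\cM$ is familiar from Yamabe-type equations \cite{LiZhu,Druet}.

Our proof does not isolate or count concentration points. We subtract a single bubble from $u_\alpha$. By convexity, the nonlinear remainder is nonnegative, and we estimate it in a weighted $L^1$-norm on the whole of $M$. The vector equation enters only through its global Green operator, which is why the metric can be arbitrary. Two ingredients come from earlier work. Comparing a solution with a bubble by means of the kernel of the linearized equation is classical, see Chen and Lin \cite{ChenLin}; the bound on $\min u_\alpha$ which we obtain is a relative of the $\sup\times\inf$ inequalities of \cite{LiZhu,LiZhang}. The idea that the negative power term limits the size of $X_\alpha$ near a concentration point is due to \cite{DP,Pre}.

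We do not use the Harnack inequality of \cite[Proposition 6.1]{DP}. Its constant cannot be made uniform under upper bounds alone: for any smooth positive superharmonic $v$ on a closed ball of $\RR^3$, the function $u=\nu v$ solves $\Delta u=au^{-7}$ with $a=\nu^8v^7\Delta v$ as small as we like.

\begin{proof}[Proof of the stability assertions in Theorems \ref{thm1} and \ref{thm2}]
After $W_\alpha$ and $U_\alpha$ are multiplied by $\sqrt{c_n}$, the system $(C_{F_\alpha})$ takes the form \eqref{sys} with $h_0=\cR_\psi$, $f_0=\cB_{\tau,\psi,V}$, $b_0=c_n\pi^2$, and $X_0$ a nonzero multiple of $\nabla\tau$. Since $U_\alpha$ is traceless and divergence-free,
\begin{equation}\label{TT}
\int_M\langle T_\alpha,U_\alpha\rangle\,dv_g=\int_M|U_\alpha|_g^2\,dv_g .
\end{equation}
Suppose that $u_\alpha=\varphi_\alpha$ is unbounded. If $n\le5$, then (iii) and \eqref{TT} give $(\pi,U)\equiv(0,0)$. If $n\ge6$, then (i) and (ii) give \eqref{bad} at $x_0$. So $u_\alpha$ is bounded under our assumptions.

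By elliptic theory, $W_\alpha$ is then bounded in $W^{2,s}$ for all $s<\infty$. Along a subsequence $a_\alpha$ converges uniformly, and its limit is not identically zero, by \eqref{TT} and because $(\pi,U)\not\equiv(0,0)$. Claim \ref{cl1} below gives $\min u_\alpha\ge1/C$. Thus $u_\alpha$ is bounded in every $W^{2,s}$ too, and we can pass to the limit.
\end{proof}

\section{Notations}\label{secnot}

Constants $C$ do not depend on $\alpha$, and we pass to subsequences without comment. We write $D(x,r)$ for geodesic balls and $\xi$ for the Euclidean metric. We fix $i_0>0$ such that $4i_0$ is less than the injectivity radius, and a smooth function $0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

We use two standard facts about Green functions. First, see \cite{Rob}, the Green function $G_\alpha$ of $\Delta_g+h_\alpha$ satisfies, uniformly for large $\alpha$,
\begin{equation}\label{G1}
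C^{-1}\le d_g^{\,n-2}G_\alpha\le C,\qquad d_g^{\,n-2}G_\alpha\to\frac1{(n-2)\omega_{n-1}}\quad\text{as }d_g\to0 .
\end{equation}
Second, the inverse of $\vD_g$ on the orthogonal complement of its kernel is a classical pseudodifferential operator of order $-2$, see \cite[Chapter 7]{Taylor}. Hence
\begin{equation}\label{G2}
\cL_gW(x)=\int_M\cK(x,y)\vD_gW(y)\,dv_g(y),\qquad|\nabla_x^i\nabla_y^j\cK|\le C_{ij}\,d_g(x,y)^{1-n-i-j}.
\end{equation}
Moreover, in normal coordinates at any point and uniformly in that point,
\begin{equation}\label{G3}
\rho^{n-1}\cK(\rho x,\rho y)\to(\cL_\xi H)(x-y)\quad\text{in }C^1_{loc}(\{x\ne y\})\text{ as }\rho\to0 .
\end{equation}
Here $H$ is the fundamental matrix of $\vD_\xi$, homogeneous of degree $2-n$. We write $\Gamma$ for the fundamental solution of $\Delta_\xi$.

\medskip
Given points $x_\alpha\to x_0$ and scales $\mu=\mu_\alpha\to0$, we work on $M$ with the metric $g_\alpha=\mu^{-2}g$. We write $|x-y|$ for its distance and $dx$ for its volume element, and we let
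\[
|x|=|x-x_\alpha|,\qquad\theta(x)=1+|x|,\qquad P=\Delta_{g_\alpha}+\mu^2h_\alpha .
\]
Normal coordinates identify $\{\mu|x|<4i_0\}$ with a ball of $\RR^n$, and local convergence refers to this identification. Norms and derivatives of the coefficients of \eqref{sys} are still taken with respect to $g$. By \eqref{G1}, the kernel of $P^{-1}$ is comparable to $|x-y|^{2-n}$ on all of $M$ and converges locally to $\Gamma(x-y)$. On $M$, and also on $\RR^n$, we set
\[
\|e\|=\int\theta^{2-n}|e|\,dx,\qquad[\phi]=\sup_{R\ge1}R^{-n}\int_{|x|\le R}|\phi|\,dx .
\]
For $R\ge1$ and $j=1,2$ we have
\begin{equation}\label{avg}
R^{-n}\int_{|x|\le R}|x-y|^{j-n}\,dx\le C(R+|y|)^{j-n}.
\end{equation}
This and a dyadic decomposition give, respectively,
\begin{equation}\label{norms}
[P^{-1}e]\le C\|e\|,\qquad\int_{|x|\ge R}\theta^{-n-2}|\phi|\,dx\le CR^{-2}[\phi].
\end{equation}
If $e_\alpha\to e$ locally uniformly and $\int_{|x|\ge R}\theta^{2-n}|e_\alpha|\to0$ as $R\to\infty$, uniformly in $\alpha$, then $P^{-1}e_\alpha\to\Gamma*e$ pointwise. We use this freely.

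The standard bubble and its truncation are
\[
B(x)=\Bigl(1+\frac{|x|^2}{n(n-2)}\Bigr)^{-\frac{n-2}2},\qquad B_\alpha=\chi(\mu|x|/i_0)B ,
\]
so that $\Delta_\xi B=B^p$. Let $E=PB_\alpha-B_\alpha^p$. The expansion of the volume element in normal coordinates shows that $|E|\le C\mu^2\theta^{2-n}$ in $M$ and that, for $\mu|x|\le i_0$,
\begin{equation}\label{E}
\mu^{-2}E=h_\alpha B+\tfrac13\Ric_{x_\alpha}(x,x)\frac{B'(|x|)}{|x|}+O(\mu|x|B).
\end{equation}
We denote by $E_0$ the local limit of $\mu^{-2}E$. Finally, $\|E\|\le C\eps$, where
\[
\eps=\mu\ \text{ if }n=3,\qquad\eps=\mu^2\ln\frac1\mu\ \text{ if }n=4,\qquad\eps=\mu^2\ \text{ if }n\ge5 .
\]

\section{Proof of Theorem \ref{thm3}}\label{secproof}

We drop the index $\alpha$ from $u,h,f,a,T,X$. The first claim holds whether or not $u$ is bounded.

\begin{claim}\label{cl1}
For all $x\in M$ and $r>0$,
\[
\int_{D(x,r)}u^p\,dv_g\le Cr^{\frac{n-2}2},\qquad\int_M\bigl(u^p+a^{\frac p{2N}}\bigr)dv_g\le C\min_Mu .
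\]
\end{claim}

\begin{proof}
We may assume that $r\le\mathrm{diam}\,M$. Call $I$ the first integral. By \eqref{G1}, $u\ge C^{-1}r^{2-n}I$ on $D(x,r)$. Hence $I\ge C^{-1}r^{-2}I^p$, which is the first bound. Also, \eqref{G1} gives $\min u\ge C^{-1}\int(u^p+au^{-N-1})$. Distinguishing the cases $u^{2N}\ge a$ and $u^{2N}<a$, we see that the integrand is at least $a^{p/(2N)}$.
\end{proof}

Given points $x_\alpha\to x_0$ with $u(x_\alpha)\to+\infty$, define
\[
\mu=\bigl(f(x_\alpha)u(x_\alpha)^{p-1}\bigr)^{-\frac12},\qquad v=\frac u{u(x_\alpha)},\qquad\hat f=\frac f{f(x_\alpha)},\qquad\kappa=|X(x_\alpha)|_g .
\]
With the notations of Section \ref{secnot}, the scalar equation becomes
\begin{equation}\label{eqv}
Pv=\hat fv^p+m,\qquad m=\mu^2u(x_\alpha)^{-N-2}\,a\,v^{-N-1},
\end{equation}
and $m$ is comparable to $\mu^{2n}av^{-N-1}$. We call $(x_\alpha)$ a \emph{concentration sequence} if
\begin{equation}\label{H}
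\sup_{|x|\le R}v\le1+o(1)\ \text{ for every }R,\qquad\text{and}\qquad v|X|_g\le2\kappa+|X|_g\ \text{ in }M .
\end{equation}
Maximum points of $u$ form such a sequence.

\begin{claim}\label{cl2}
For a concentration sequence, $v\to B$ in $C^1_{loc}(\RR^n)$ and $m=O(\mu^2)$ locally uniformly. If $X_0(x_0)=0$, then $m=o(\mu^2)$ locally uniformly. If $v\le1$ in $M$, then for every $\eta>0$ there is $c(\eta)>0$ such that, for all $y\in M$,
\begin{equation}\label{mean}
v(y)\ge\eta\quad\Longrightarrow\quad\int_{|x-y|\le1}v^p\,dx\ge c(\eta).
\end{equation}
\end{claim}

\begin{proof}
By \eqref{G2} and \eqref{H},
\[
\mu^n|T(x)|_g\le C\mu^n+C\mu\int|x-y|^{1-n}v^p\,(\kappa+|X|_g)\,dy .
\]
Claim \ref{cl1} reads $\int_{|y-x|\le R}v^p\le CR^{(n-2)/2}$. So the region $|y-x|\ge R$ contributes $O(R^{-n/2})$ to the integral. Therefore $\mu^n|T|_g=O(\mu)$ locally uniformly, and uniformly in $M$ if $v\le1$. It is locally $o(\mu)$ if $X_0(x_0)=0$.

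Consider a unit ball, centered at $y$, on which $v\le2$ and $\mu^n|T|_g\le C$, and assume that $v(y)\ge\eta$. By \eqref{eqv}, $\Delta_{g_\alpha}(v-\eta/2)_+\le C(\eta)$ weakly in this ball. The local maximum principle \cite[Theorem 8.17]{GT} gives, for $0<s\le1$,
\[
\frac\eta2\le C\Bigl(s^{-n}\int_{|x-y|\le s}v^p\Bigr)^{1/p}+C(\eta)s^2 .
\]
Taking $s$ small proves \eqref{mean} for such a ball. This applies to every $y$ if $v\le1$, and to $y=x_\alpha$ in any case. It follows that $v\ge P^{-1}(\hat fv^p)\ge C^{-1}\theta^{2-n}$, which gives the bounds on $m$.

By elliptic theory, $v$ converges in $C^1_{loc}$ to a positive solution of $\Delta_\xi v=v^p$ whose maximum, equal to $1$, is attained at $0$. By the theorem of Caffarelli, Gidas and Spruck \cite{CGS}, this solution is $B$.
\end{proof}

We set
\[
\phi=v-B_\alpha,\qquad q=\hat f\bigl(v^p-B_\alpha^p-pB_\alpha^{p-1}\phi\bigr)+m .
\]
Since $t\mapsto t^p$ is strictly convex,
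\begin{equation}\label{qpos}
q\ge m\ge0\ \text{ in }M,\qquad v^p\le Cq\ \text{ on }\{v\ge2B_\alpha\}.
\end{equation}
The next two claims are proved in Section \ref{seclocal}. In both, $(x_\alpha)$ is a concentration sequence of critical points of $u$.

\begin{claim}\label{cl3}
We have $\|q\|+[\phi]\le C\eps$ and $\nabla f_0(x_0)=0$. If $n\le4$ or $X_0(x_0)=0$, then $\cM(x_0)\le0$.
\end{claim}

\begin{claim}\label{cl4}
If $n\ge5$, then $\kappa\le C\mu$. If in addition $v\le1$ in $M$, then $\nabla X_0(x_0)=0$.
\end{claim}

They have the following global consequence.

\begin{claim}\label{cl5}
If $n\ge5$, then $\max_M(u|X|_g)\le C(\max_Mu)^{\frac{n-4}{n-2}}$.
\end{claim}

\begin{proof}
Suppose not, and let $x_\alpha$ be a maximum point of $u|X|_g$. Then $\kappa\,u(x_\alpha)^{2/(n-2)}\to+\infty$, so $u(x_\alpha)\to+\infty$ and $\kappa/\mu\to+\infty$. Since $X$ is bounded in $C^1$, $|X|_g/\kappa\to1$ locally uniformly. As $v|X|_g\le\kappa$ in $M$, both conditions in \eqref{H} hold.

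By Claim \ref{cl2}, $u$ has a local maximum point $x'_\alpha$ with $|x_\alpha'|\to0$. The ratios $u(x_\alpha')/u(x_\alpha)$ and $|X(x'_\alpha)|_g/\kappa$ tend to $1$. So $(x_\alpha')$ is a concentration sequence of critical points, and it violates Claim \ref{cl4}.
\end{proof}

We now finish the proof of Theorem \ref{thm3}, taking for $x_\alpha$ the maximum points of $u$. Claims \ref{cl3} and \ref{cl4} give (i) and (ii), except for the assertion $X_0(x_0)=0$ when $n\le4$.

Let $n\le5$. The function $B_\alpha$ vanishes on a fixed proportion of the volume of $M$, so $\min v\le C[\phi]\le C\eps$. As $\max u$ is comparable to $\mu^{-(n-2)/2}$, we get
\[
\min_Mu\le C\eps\mu^{-\frac{n-2}2}\le C\mu^{\frac12}.
\]
By Claim \ref{cl1}, $b_0\equiv0$ and $\int|T|_g^{p/N}dv_g\le C\mu^{1/2}$. Claim \ref{cl1}, together with Claim \ref{cl5} when $n=5$, also yields
\[
\int_Mu^N|X|_g\,dv_g\le C\max_M(u|X|_g)\min_Mu\le\begin{cases}C\eps\mu^{2-n}&\text{if }n=3,4,\\ C\eps\mu^{-2}&\text{if }n=5.\end{cases}
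\]
The right-hand side is $O(\ln\frac1\mu)$ in each case. By \eqref{G2}, the norm of $T$ in $L^s(M)$ is then $O(\ln\frac1\mu)$ for any fixed $1<s<\frac n{n-1}$. H\"older's inequality between the exponents $p/N<1<s$ shows that $T\to0$ in $L^1(M)$. This proves (iii).

Finally, assume that $n\le4$ and $X_0(x_0)\neq0$. Choose a smooth $1$-form $\Xi$ with $\langle X,\Xi\rangle\ge1$ near $x_0$ for all large $\alpha$, and let $\Xi_\delta=\chi(d_g(x_0,\cdot)/\delta)\,\Xi$. The vector equation gives
\[
\int_Mu^N\langle X,\Xi_\delta\rangle\,dv_g=\frac12\int_M\langle T-U_\alpha,\cL_g\Xi_\delta\rangle\,dv_g-\int_M\langle Y_\alpha,\Xi_\delta\rangle\,dv_g .
\]
By (iii), the limit of the right-hand side is $O(\delta^{n-1})$. By Claim \ref{cl2}, the lower limit of the left-hand side is at least $f_0(x_0)^{-n/2}\int B^N$. This is impossible for small $\delta$, and Theorem \ref{thm3} is proved.

\section{Local blow up analysis -- Proof of Claims \ref{cl3} and \ref{cl4}}\label{seclocal}

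Here $(x_\alpha)$ is a concentration sequence of critical points, so that $\phi(0)=0$ and $\nabla\phi(0)=0$. Let $\zeta_\alpha=\mu\nabla f(x_\alpha)/f(x_\alpha)$. By \eqref{eqv},
\begin{equation}\label{eqphi}
P\phi=p\hat fB_\alpha^{p-1}\phi+q+(\zeta_\alpha\cdot x)B_\alpha^p+e_\alpha,\qquad e_\alpha=(\hat f-1-\zeta_\alpha\cdot x)B_\alpha^p-E .
\end{equation}

\begin{claim}\label{clerr}
We have $\|e_\alpha\|\le C\eps$, and $e_\alpha=O(\eps)$ locally uniformly. Moreover $\eps^{-1}P^{-1}e_\alpha\to\Psi$ pointwise. If $n\le4$, then $\Psi$ is a constant, equal to a positive multiple of $\cM(x_0)$. If $n\ge5$, then $\Psi=\Gamma*e_0$, where
\[
e_0=\frac{\nabla^2f_0(x_0)(x,x)}{2f_0(x_0)}B^p-E_0 .
\]
\end{claim}

\begin{proof}
If $n=3$, then $\hat f-1-\zeta_\alpha\cdot x$ is $O(\mu|x|)$ on the support of $B_\alpha$ and $o(\mu)$ locally. If $n\ge4$, it is $O(\mu^2|x|^2)$. This gives the two bounds, and for $n\ge5$ the limit follows by dominated convergence. For $n\le4$, only $-E$ contributes to the limit.

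Let $n=4$ and fix $x$. The regions $|y|\le R$ and $|y|\ge1/(R\mu)$ contribute $O_R(\mu^2)=o(\eps)$ to $P^{-1}E(x)$. In between, by \eqref{G1} and \eqref{E}, the integrand is
\[
\frac{4\mu^2}{\omega_3|y|^4}\Bigl(h_0(x_0)-\frac23\frac{\Ric_{x_0}(y,y)}{|y|^2}+o(1)\Bigr),
\]
where $o(1)\to0$ as $\alpha\to\infty$ and then $R\to\infty$. Thus $\Psi=4(\frac16\Scal_g-h_0)(x_0)=4\cM(x_0)$.

Let $n=3$. Then $\mu^{-1}P^{-1}E=(\Delta_g+h)^{-1}(\mu^{-3}E)$. Write $d=d_g(x_0,\cdot)$. The function $\mu^{-3}E$ is bounded by $C/d_g(x_\alpha,\cdot)$ and converges on $M\setminus\{x_0\}$ to $\sqrt3(\Delta_g+h_0)(\chi(d/i_0)/d)$. It therefore converges in $L^2(M,g)$. Hence $\mu^{-1}P^{-1}E$ converges uniformly to the continuous function $\sqrt3\bigl(\chi(d/i_0)/d-\omega_2G_0(x_0,\cdot)\bigr)$. Evaluating at $x_0$ gives $\Psi=\sqrt3\,\omega_2\cM(x_0)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl3}]
Let
\[
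\Theta=\eps+|\zeta_\alpha|+\|q\|+\int\theta^{-n-2}|\phi|\,dx,\qquad\ell=\lim\frac\eps\Theta,\qquad\zeta=\lim\frac{\zeta_\alpha}\Theta .
\]
The right-hand side of the equation in \eqref{eqphi} has $\|\cdot\|$-norm at most $C\Theta$. So $[\phi]\le C\Theta$ by \eqref{norms}. By Claim \ref{cl2}, on each fixed ball we have $\phi\to0$ uniformly and
\begin{equation}\label{qloc}
q=O(\phi^2)+m,\qquad m=O(\mu^2).
\end{equation}
Hence $|P\phi|\le C_R(|\phi|+\Theta)$ for $|x|\le R$. Interior estimates show that $\phi/\Theta\to\Phi$ in $C^1_{loc}(\RR^n)$, with $[\Phi]<\infty$, $\Phi(0)=0$ and $\nabla\Phi(0)=0$. By \eqref{norms},
\begin{equation}\label{tight}
\Theta^{-1}\int\theta^{-n-2}|\phi|\,dx\to\int_{\RR^n}\theta^{-n-2}|\Phi|\,dx .
\end{equation}

Assume that
\begin{equation}\label{star}
\ell=0,\qquad\text{or}\quad n\le4,\qquad\text{or}\quad X_0(x_0)=0 .
\end{equation}
In each case $q/\Theta\to0$ locally uniformly, by \eqref{qloc} and Claim \ref{cl2}. The functions $w=P^{-1}q/\Theta$ are nonnegative and satisfy $[w]\le C$. They therefore converge in $C^1_{loc}$ to a nonnegative harmonic function on $\RR^n$, that is, to a constant $c\ge0$. Since $q\ge0$, the lower bound in \eqref{G1} gives $\|q\|/\Theta\le Cw(0)$. Thus
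\begin{equation}\label{qc}
\limsup\|q\|/\Theta\le Cc .
\end{equation}
We apply $P^{-1}$ to \eqref{eqphi}, divide by $\Theta$ and pass to the limit, using \eqref{norms} and Claim \ref{clerr}. This gives
\[
\Phi=c+\ell\Psi+\Gamma*\bigl(pB^{p-1}\Phi+(\zeta\cdot x)B^p\bigr).
\]
We now use Proposition \ref{proplin}. As $e_0$ is even, the relations with $Z_1,\dots,Z_n$ give $\zeta=0$. The relation with $Z_0$ gives $c+\ell\Psi=0$ if $n\le4$. If $n\ge5$ it gives, by \eqref{ints},
\[
\frac{n-2}2\,c\int B^p=\ell\int Z_0e_0=-\ell\cM(x_0)\int B^2 .
\]
So, under \eqref{star},
\begin{equation}\label{balance}
\zeta=0,\qquad c=-\gamma_n\,\ell\,\cM(x_0)\quad\text{for some }\gamma_n>0 .
\end{equation}

If $\ell=0$, then $c=0$, and Proposition \ref{proplin} gives $\Phi\equiv0$. By \eqref{tight}, \eqref{qc} and \eqref{balance}, each of the four terms in $\Theta$ is then $o(\Theta)$, which is absurd. Hence $\ell>0$ along every subsequence, that is, $\Theta\le C\eps$. This proves the estimate of the claim.

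For $n\ge4$ we also get $|\nabla f(x_\alpha)|\le C\eps/\mu\to0$. For $n=3$, \eqref{star} holds and $0=\zeta=\ell\,\nabla f_0(x_0)/f_0(x_0)$. The last assertion follows from \eqref{balance}, since $c\ge0$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl4}]
Now $\eps=\mu^2$. We examine $T$ at distance $r=\mu^{-2/n}$ from the bubble. Components of tensors are taken in the normal coordinates of $g$ at $x_\alpha$ and viewed as functions of the rescaled variable. Let $\Omega=\{v\le2B_\alpha\}$. This set lies in the coordinate ball and contains any fixed ball for large $\alpha$. Put
\[
Q_0=\int_\Omega v^NX\,dy,\qquad Q_j=\int_\Omega y^jv^NX\,dy\quad(1\le j\le n),\qquad\lambda=r|Q_0|+\mu .
\]
Since $X(y)=X(0)+O(\mu|y|)$, $v^N\le C\theta^{-2n}$ on $\Omega$, and $\int_\Omega v^N\to\int B^N$, we have
\begin{equation}\label{kappa}
\kappa\le C(\lambda/r+\mu),\qquad|Q_j|\le C\lambda .
\end{equation}
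Let $A_0=\lim rQ_0/\lambda$ and $A_j=\lim Q_j/\lambda$. Set
\[
\tilde T(z)=f(x_\alpha)^{\frac n2}\mu^{n-3}\lambda^{-1}\,T(rz),\qquad\cK_\alpha=\mu^{n-1}\cK .
\]
Note that $u^Ndv_g=f(x_\alpha)^{-n/2}v^Ndy$ and $r^n=\mu^{-2}$. By \eqref{G2}, $\tilde T=I+J+O(\mu^{n-4})$, where
\[
I(z)=\frac{r^n}\lambda\int_\Omega\cK_\alpha(rz,y)v^NX\,dy,\qquad J(z)=\frac{r^n}\lambda\int_{M\setminus\Omega}\cK_\alpha(rz,y)v^NX\,dy .
\]

\smallskip\noindent\emph{Step 1: the term $I$.}
Let $x=rz$, with $z$ in a compact subset of $\RR^n\setminus\{0\}$. By \eqref{G2}, for $y\in\Omega$,
\[
\bigl|\cK_\alpha(x,y)-\cK_\alpha(x,0)-y^j\partial_{y^j}\cK_\alpha(x,0)\bigr|\le C\frac{|y|^2}{r^{n+1}}+C|x-y|^{1-n}\mathbf 1_{|x-y|\le|x|/2}.
\]
On $\Omega$ we have $v^N|X|_g\le C\lambda\theta^{1-2n}$, so this error contributes $O(1/r)$ to $I$. By \eqref{G3},
\[
I\to\cL_\xi\Bigl(HA_0-\sum_j\partial_jH\,A_j\Bigr)\quad\text{locally uniformly in }\RR^n\setminus\{0\}.
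\]

\smallskip\noindent\emph{Step 2: the term $J$.}
By \eqref{H} and \eqref{qpos}, $v^N|X|_g\le C(\kappa+\mu|y|)q$ outside $\Omega$. Using \eqref{avg}, the bound $\|q\|\le Cr^{-n}$ and \eqref{kappa}, we get
\begin{equation}\label{J}
\int_{|z|\le R}|J|\,dz\le C_R\frac{r^n}\lambda\int\frac{(\kappa+\mu|y|)\,q}{(r+|y|)^{n-1}}\,dy\le C_R\frac{\kappa/r+\mu}\lambda\le C_R\Bigl(\frac1{r^2}+\frac\mu\lambda\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 3: if $J$ converges in $L^1_{loc}$ to a constant tensor $S$, then $A_0=A_1=\dots=A_n=0$.}
Let $\tilde v(z)=r^{n-2}v(rz)$. Since $[\phi]\le Cr^{-n}$, $\tilde v$ converges in $L^1_{loc}(\RR^n\setminus\{0\})$ to a positive multiple of $|z|^{2-n}$. We change variables in the inequality $\|m\|\le\|q\|\le C\mu^2$. As $(n-2)(N+1)=3n-2$ and $r^{3n}\mu^6=1$, we obtain, for large $\alpha$ and with $C$ independent of $R$,
\[
\int_{1\le|z|\le R}|z|^{2-n}|\tilde T|^2\,\tilde v^{-N-1}\,dz\le C\frac{\mu^2}{\lambda^2}\le C .
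\]
Fatou's lemma gives
\[
\int_{|z|\ge1}|z|^{2n}\Bigl|S+\cL_\xi(HA_0)-\cL_\xi\Bigl(\sum_j\partial_jH\,A_j\Bigr)\Bigr|^2dz<\infty .
\]
The three terms are homogeneous of degrees $0$, $1-n$ and $-n$, so each of them vanishes. Conformal Killing forms on a connected open subset of $\RR^n$ are polynomials, see \cite[Chapter 1]{Scho}. The forms $HA_0$ and $\sum\partial_jH\,A_j$ decay at infinity, so they vanish on $\RR^n\setminus\{0\}$. Being locally integrable, they vanish as distributions on $\RR^n$. Applying $\vD_\xi$ gives $A_0\delta_0=0$ and $\sum A_j\partial_j\delta_0=0$, as required.

\smallskip\noindent\emph{Step 4: conclusion.}
If $\lambda/\mu\to\infty$, then $|A_0|=1$, while $J\to0$ in $L^1_{loc}$ by \eqref{J}. This contradicts Step 3. Thus $\lambda\le C\mu$, and $\kappa\le C\mu$ by \eqref{kappa}.

Assume now that $v\le1$ in $M$. Let $\rho=\mu^{-2/(n-1)}$, so that $r/\rho\to0$ and $\rho^{n-2}\mu^2\to0$. We claim that $v\to0$ uniformly on $\{|y|\le\rho\}\setminus\Omega$. Indeed, points $y$ of this set satisfy $|y|\to\infty$, and \eqref{qpos} gives
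\[
\int_{|x-y|\le1}v^p\,dx\le C\theta(y)^{-n-2}+C\rho^{n-2}\|q\|\to0 ,
\]
so that \eqref{mean} applies. On this set we therefore have $v^N|X|_g\le o(1)(\kappa+\mu|y|)q$. As in \eqref{J}, its contribution to $J$ tends to $0$ in $L^1_{loc}$.

On $\{|y|>\rho\}\setminus\Omega$ we have $v^N|X|_g\le C\mu|y|q$. By \eqref{G2}, for $|z|\le R$, the contribution of this set to $J$ is $O(r^n\|q\|)=O(1)$, and its gradient in $z$ is $O(r/\rho)$. So $J$ converges in $L^1_{loc}$ to a constant, and Step 3 gives $Q_j=o(\mu)$ for $1\le j\le n$. On the other hand, $X(0)/\mu$ is bounded, $B$ is radial and $X\to X_0$ in $C^1$. By dominated convergence,
\[
\frac{Q_j}\mu\to\frac1n\,\nabla_jX_0(x_0)\int_{\RR^n}|y|^2B^N\,dy .
\]
Hence $\nabla X_0(x_0)=0$.
\end{proof}

\section{The linearized equation}\label{seclin}

Let $Z_0=x\cdot\nabla B+\frac{n-2}2B$ and $Z_i=\partial_iB$ for $1\le i\le n$.

\begin{prop}\label{proplin}
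Let $c\in\RR$, let $e$ be continuous with $\|e\|<\infty$, and let $\Phi\in C^1(\RR^n)$ satisfy $[\Phi]<\infty$ and $\Phi=c+\Gamma*(pB^{p-1}\Phi+e)$. Then
\[
\int Z_ie=0\quad(1\le i\le n),\qquad\int Z_0e=\frac{n-2}2\,c\int B^p .
\]
If moreover $e=0$, $\Phi(0)=0$ and $\nabla\Phi(0)=0$, then $\Phi\equiv0$.
\end{prop}

\begin{proof}
We have $|Z_j|\le CB$ and $Z_j=\Gamma*(pB^{p-1}Z_j)$ for $0\le j\le n$. Multiply the equation by $pB^{p-1}Z_j$ and integrate. Fubini's theorem applies because $\Gamma*B^p=B$. It gives $\int Z_je+cp\int B^{p-1}Z_j=0$. The last integral vanishes for $j\ge1$, and $p\int B^{p-1}Z_0=-\frac{n-2}2\int B^p$.

If $e=0$, then $c=0$. The metric $B^{N-2}\xi$ is that of a round sphere with conformal Laplacian $\Delta+1$, and $\Phi/B$ is integrable on this sphere. By the conformal covariance of the Green function, $(\Delta+1)(\Phi/B)=p\,\Phi/B$ in the sense of distributions on the whole sphere. Since $p-1$ is the first positive eigenvalue of $\Delta$, $\Phi$ is a linear combination of $Z_0,\dots,Z_n$. The conditions at $0$ force all its coefficients to vanish.
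\end{proof}

For $n\ge5$, a Beta function computation gives
\[
\int|x|^2B^N=\frac{n^2(n-4)}{4(n-1)}\int B^2,\qquad\int|x|^2|\nabla B|^2=\frac{n(n^2-4)}{4(n-1)}\int B^2 .
\]
Integrating by parts and averaging over spheres, we deduce that
\begin{equation}\label{ints}
\begin{gathered}
\int Z_0B=-\int B^2,\qquad\int Z_0|x|^2B^p=-n(n-4)c_n\int B^2,\\
\int Z_0E_0=(c_n\Scal_g-h_0)(x_0)\int B^2 .
\end{gathered}
\end{equation}

\section{Small solutions -- End of the proof of Theorem \ref{thm1}}\label{secsmall}

We use the rescaling of Gicquaud and Ng\^o \cite{GN}, and we adjust $\pi$ to compensate for conformal Killing forms. Let $K_1,\dots,K_d$, with $d\ge0$, be a basis of these forms. Call $\psi$ \emph{generic} if the functions $\varpi_i=\langle\nabla\psi,K_i\rangle$ are linearly independent.

Any $\psi$ is a $C^\infty$-limit of generic functions which agree with it near a given point $x_0$. To see this, choose distinct points $y_i\ne x_0$ and covectors $\eta_i$ such that $\det\langle K_j(y_i),\eta_i\rangle\ne0$. Choose $\vartheta$ vanishing near $x_0$ with $\nabla\vartheta(y_i)=\eta_i$. Then $\det\langle\nabla(\psi+t\vartheta),K_j\rangle(y_i)$ is a nonzero polynomial in $t$, so $\psi+t\vartheta$ is generic for small $t\neq0$.

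\begin{prop}\label{propsmall}
Let $\tau,\psi,V$ be smooth, with $\psi$ generic and $\Delta_g+\cR_\psi$ coercive. Let $\varpi_0\not\equiv0$ be smooth and $L^2$-orthogonal to $\varpi_1,\dots,\varpi_d$. There are $\nu_0,C_0>0$ and an open neighbourhood $\mathcal U$ of $(\tau,\psi,0)$ in $C^1\times C^1\times L^\infty$ with the following property. For each $0<\nu\le\nu_0$ there is a bounded continuous map
\[
\mathcal U\ni(\tau',\psi',j)\mapsto(\varphi,W,\gamma)\in W^{2,2n}\times W^{2,2n}\times\RR^d
\]
such that $\varphi$ and $\varphi+\nu j$ lie between $\nu/C_0$ and $C_0\nu$, $|\gamma|\le C_0$, and
\begin{equation}\label{outer}
\left\{\begin{aligned}
&\Delta_g\varphi+\cR_{\psi'}\varphi=\cB_{\tau',\psi',V}(\varphi+\nu j)^p+c_n\bigl(|\cL_gW|_g^2+\pi^2\bigr)(\varphi+\nu j)^{-N-1},\\
&\vD_gW=-\tfrac{n-1}n(\varphi+\nu j)^N\nabla\tau'-\pi\nabla\psi',
\end{aligned}\right.
\end{equation}
where $\pi=\nu^{1+N/2}(\varpi_0+\sum_i\gamma_i\varpi_i)\not\equiv0$.
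\end{prop}

\begin{proof}
Write $\varphi=\nu v$, $W=\nu^{1+N/2}Z$, $\varpi=\varpi_0+\sum\gamma_i\varpi_i$ and $\sigma=\nu^{N/2-1}$. The system becomes
\[
\left\{\begin{aligned}
&\Delta_gv+\cR_{\psi'}v=\sigma^2\cB_{\tau',\psi',V}(v+j)^p+c_n\bigl(|\cL_gZ|_g^2+\varpi^2\bigr)(v+j)^{-N-1},\\
&\vD_gZ+\varpi\nabla\psi'=-\sigma\tfrac{n-1}n(v+j)^N\nabla\tau' .
\end{aligned}\right.
\]
Take $(\sigma,\tau',\psi',j)=(0,\tau,\psi,0)$ and $\gamma=0$. The second equation has a solution $Z$, by the choice of $\varpi_0$. Let $a=c_n(|\cL_gZ|_g^2+\varpi_0^2)\not\equiv0$. Small and large multiples of $(\Delta_g+\cR_\psi)^{-1}a>0$ are sub- and supersolutions of the first equation, which thus has a solution $v>0$.

The linearization in $(v,(Z,\gamma))$ is triangular. Its diagonal blocks are
\[
\Delta_g+\cR_\psi+(N+1)av^{-N-2}\qquad\text{and}\qquad(Z,\gamma)\mapsto\vD_gZ+\sum\gamma_i\varpi_i\nabla\psi .
\]
The first is coercive. The second, with $Z$ orthogonal to the $K_i$, is an isomorphism onto $L^{2n}$, because the Gram matrix of $\varpi_1,\dots,\varpi_d$ is invertible. The implicit function theorem gives the result.
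\end{proof}

Now let $F$ be focusing with $(\pi,U)\equiv(0,0)$. Approximate $\psi$ by generic functions $\psi_\alpha$ and $V$ by smooth potentials $V_\alpha$. For each $\alpha$, apply Proposition \ref{propsmall} with $j=0$ and $\nu$ small enough. We obtain data $F_\alpha\to F$ and solutions of $(C_{F_\alpha})$ with $\varphi_\alpha\to0$ uniformly. So \eqref{CF} is not stable, and Theorem \ref{thm1} is proved.

\section{Blowing-up solutions -- End of the proof of Theorem \ref{thm2}}\label{secblow}

Let $n\ge6$, and assume that $\nabla\tau(x_0)=0$ and $\nabla^2\tau(x_0)=0$. We construct focusing data $F$ with mean curvature $\tau$ and $\pi\not\equiv0$, and data $F_\alpha\to F$ with unbounded solutions. As in \cite{PW,PreRed}, we glue a bubble onto a nondegenerate solution. The use of an affine potential comes from \cite{PW}. We write $d=d_g(x_0,\cdot)$.

\medskip\noindent\emph{The limit data.}
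Let $V(t)=\Lambda+t/(2c_n)$, with $\Lambda$ so large that $\cB_{\tau,0,V}>0$. Then $\cB_{\tau,\psi,V}=\cB_{\tau,0,V}+\psi$. Put $f_*=\cB_{\tau,0,V}(x_0)$. Let $\psi_*$ be generic, zero near $x_0$, and so small in $C^1$ that the corresponding data are focusing. Apply Proposition \ref{propsmall} to $(\tau,\psi_*,V)$.

Let $\psi^t=\psi_*+t\chi(d/i_0)d^2$. Choose $t_0>0$ such that, for $|t|\le t_0$, we have $(\tau,\psi^t,0)\in\mathcal U$ and the data remain focusing. Fix $\nu\le\nu_0$ with $f_*^2C_0\nu<t_0$, and let $(\varphi^t,\pi^t)$ correspond to $(\tau,\psi^t,0)$. If $n\ge7$ we take $t=0$. If $n=6$, the intermediate value theorem gives $t\in(-t_0,0)$ with
\begin{equation}\label{tchoice}
t=-\tfrac56f_*^2\,\varphi^t(x_0).
\end{equation}
We fix this $t$ and set $\psi=\psi^t$, $F=(\tau,\psi,\pi^t,0,V)$ and $h=\cR_\psi$. Note that $h(x_0)=c_n\Scal_g(x_0)$.

\medskip\noindent\emph{The perturbed data.}
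For small $\delta>0$, let $\Omega=D(x_0,\delta)$, $\chi_\delta=\chi(3d/\delta)$ and
\[
\tau_\delta=\tau-\chi(d/\delta)\bigl(\tau-\tau(x_0)\bigr).
\]
Then $\tau_\delta$ is constant in $\Omega$. Since $\tau-\tau(x_0)=O(d^3)$, $\tau_\delta\to\tau$ in $C^2$ as $\delta\to0$. We use the notations of Section \ref{secnot} with center $x_0$, scale $\mu\le\delta^2$ and potential $h$, and we write $B_\mu$ for the truncated bubble. For $s=(s_0,s')\in\RR\times\RR^n$, let
\[
S_s(x)=s_0|x|^2+s'\cdot x,\qquad\psi_s=\psi+f_*\mu^2\chi_\delta S_s .
\]
Then
\begin{equation}\label{psis}
\|\psi_s-\psi\|_{C^1(M,g)}\le C|s|\delta,\qquad\|\psi_s-\psi\|_{C^2(M,g)}\le C\bigl(|s_0|+|s'|\mu/\delta\bigr).
\end{equation}

\begin{claim}\label{cllin}
There is $C_1$ such that the following holds if $\mu/\delta$ is small enough. For each $e\in L^\infty(M)$ there is a unique $(\phi,s)\in W^{2,2n}(M)\times\RR^{n+1}$ with $\phi(0)=0$, $\nabla\phi(0)=0$ and
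\begin{equation}\label{inner}
P\phi=\mathbf 1_\Omega\,pB^{p-1}\phi+\chi_\delta S_sB^p+e .
\end{equation}
It satisfies $\sup\theta^{n-4}|\phi|+|s|\le C_1\sup\theta^{n-2}|e|$.
\end{claim}

\begin{proof}
The problem is Fredholm of index zero, so it is enough to prove the estimate. Suppose that it fails along a sequence with $\mu/\delta\to0$. Normalize its left-hand side to $1$, so that $\sup\theta^{n-2}|e|\to0$. Then $s\to s_\infty$ and $\phi\to\Phi$ in $C^1_{loc}$, with $\Phi=\Gamma*(pB^{p-1}\Phi+S_{s_\infty}B^p)$. Proposition \ref{proplin} and \eqref{ints} give $s_\infty=0$, and then $\Phi\equiv0$. It follows from \eqref{inner} that $\sup\theta^{n-2}|P\phi|\to0$. Since $P^{-1}\theta^{2-n}\le C\theta^{4-n}$, we get $\sup\theta^{n-4}|\phi|\to0$, a contradiction.
\end{proof}

\noindent\emph{A fixed point problem.}
Let $\mathcal C$ be the set of $(\phi,s)\in C^0(M)\times\RR^{n+1}$ with $\sup\theta^{n-4}|\phi|+|s|\le L$, where $L$ is chosen below. We take $\delta$ small depending on $L$, and $\mu$ small depending on $\delta$ and $L$. For $(\phi,s)\in\mathcal C$, set
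\[
A=(f_*\mu^2)^{-\frac{n-2}4},\qquad w=B_\mu+\mu^2\phi,\qquad j=\nu^{-1}Aw\,\mathbf 1_{M\setminus\Omega}.
\]
In $\Omega$ we have $|w-B|\le CL\mu^2\theta^2B\le B/2$. Also $|j|\le C_{L,\delta}\,\mu^{(n-2)/2}$. With \eqref{psis}, this shows that $(\tau_\delta,\psi_s,j)\in\mathcal U$. Let $(\varphi,W,\pi)$ be the corresponding solution of \eqref{outer}, and let
\[
u=\varphi+Aw>0,\qquad a=c_n\bigl(|\cL_gW|_g^2+\pi^2\bigr).
\]
We have $u=\varphi+\nu j$ outside $\Omega$, and $\nabla\tau_\delta=0$ in $\Omega$. So $(u,W)$ solves the vector equation for the data $(\tau_\delta,\psi_s,\pi,0,V)$. It solves the scalar equation as soon as
\begin{equation}\label{weq}
Pw=\mathbf 1_\Omega\Bigl[\hat f_s\bigl((\bar\varphi+w)^p-\bar\varphi^p\bigr)+\mu^2\varrho\,w\Bigr],
\end{equation}
where, in $\Omega$,
\[
\bar\varphi=\frac\varphi A,\qquad\hat f_s=1+\mu^2\Bigl(\frac t{f_*}|x|^2+\chi_\delta S_s\Bigr),\qquad\varrho=h-\cR_{\psi_s}+a\,\frac{u^{-N-1}-\varphi^{-N-1}}{u-\varphi}.
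\]
Equation \eqref{weq} is \eqref{inner} with $e=e(\phi,s)$ given by $\mu^2e=-E-B_\mu^p$ outside $\Omega$ and, in $\Omega$, by
\begin{align*}
\mu^2e={}&-E+\mu^2\varrho\,w+\hat f_s\bigl[(\bar\varphi+w)^p-\bar\varphi^p-w^p\bigr]+\frac t{f_*}\mu^2|x|^2w^p\\
&+\bigl[w^p-B^p-p\mu^2B^{p-1}\phi\bigr]+\mu^2\chi_\delta S_s(w^p-B^p).
\end{align*}
We estimate these terms. Outside $\Omega$, $\theta^{-4}\le\mu^2$, so $|e|\le C\theta^{2-n}$. In $\Omega$, $\varrho$ and $\hat f_s$ are bounded. As $p\le2$,
\[
0\le(\bar\varphi+w)^p-\bar\varphi^p-w^p\le p\,\bar\varphi^{p-1}w\le C\mu^2B .
\]
So the first line is $O(\mu^2B)$. The second line is $O(L^2\mu^4B)$, because $\theta^4B^{p-1}\le C$. Hence
\[
|e(\phi,s)|\le C_2\theta^{2-n},
\]
with $C_2$ independent of $L$, $\delta$ and $\mu$ in the range considered.

We choose $L=C_1C_2$. Solving \eqref{inner} with right-hand side $e(\phi,s)$ defines a continuous compact map from $\mathcal C$ to itself. By Schauder's theorem it has a fixed point. This yields a solution $(u,W)$ of the system with the smooth data $(\tau_\delta,\psi_s,\pi,0,V)$. It is smooth by elliptic regularity, and $u(x_0)\ge A$.

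\medskip\noindent\emph{Convergence of the data.}
Let $\mu\to0$ with $\delta$ fixed. Then $j\to0$ and, along a subsequence, $s\to s^\delta$, $\phi\to\Phi$ in $C^1_{loc}$, and $\varphi\to\varphi_\delta$ uniformly. By \eqref{psis} and the continuity in Proposition \ref{propsmall}, $\varphi_\delta\to\varphi^t$ uniformly as $\delta\to0$.

Locally uniformly, $\varrho\to0$, since $u\to\infty$ and $h-\cR_{\psi_s}\to0$. Moreover $\bar\varphi=O(\mu^{(n-2)/2})$, and $\bar\varphi=f_*\mu^2\varphi$ when $n=6$. Therefore, locally uniformly,
\[
e\to e_\infty=-E_0+\frac t{f_*}|x|^2B^p+\begin{cases}2f_*\varphi_\delta(x_0)B&\text{if }n=6,\\0&\text{if }n\ge7.\end{cases}
\]
Thus $\Phi=\Gamma*(pB^{p-1}\Phi+S_{s^\delta}B^p+e_\infty)$, and Proposition \ref{proplin} gives $\int Z_0(S_{s^\delta}B^p+e_\infty)=0$. We evaluate this with \eqref{ints}, noting that $\int Z_0E_0=0$. If $n\ge7$, we find $s_0^\delta=0$. If $n=6$, we find, using \eqref{tchoice},
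\[
s_0^\delta=-\frac t{f_*}-\frac56f_*\varphi_\delta(x_0)=\frac56f_*\bigl(\varphi^t-\varphi_\delta\bigr)(x_0).
\]
In both cases $s_0^\delta\to0$ as $\delta\to0$.

We now take $\delta_\alpha\to0$ and, for each $\alpha$, a small enough $\mu_\alpha$ in the above subsequence. Then $\tau_{\delta_\alpha}\to\tau$ in $C^2$, $\psi_s\to\psi$ in $C^2$ by \eqref{psis}, and $\pi\to\pi^t$ uniformly by Proposition \ref{propsmall}. So the data converge to $F$, while $u(x_0)\to+\infty$. Hence \eqref{CF} is not stable. Together with part (a), this proves part (b) of Theorem \ref{thm2}.

\end{document}
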